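\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[Zero range processes with discontinuous speed]
{A Short Proof of the Hydrodynamic Limit for Zero Range Processes
with Discontinuous Speed}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35L65, 60K35, 82C22}
\keywords{conservation laws, discontinuous flux, measure-valued solutions,
hydrodynamic limit, zero range process, basic coupling}

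\begin{abstract}
We consider the conservation law
$$
\partial_t\rho+\gamma\,\partial_x\big(\lambda(x)h(\rho)\big)=0
$$
with a discontinuous speed $\lambda$. Chen, Even and Klingenberg showed that
its adapted entropy solution is the hydrodynamic limit of an attractive zero
range process. We give a short, self-contained proof. A single ordering
property of coupled configurations identifies both the macroscopic flux and
the entropy flux, and a single doubling of variables gives existence,
uniqueness and convergence. No block estimate, classification of invariant
measures, martingale estimate, tightness in path space, or earlier
well-posedness theorem is used. The speed need only be measurable and bounded
above and below. It need not be mollified, and the jump rate may grow
arbitrarily fast.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the Cauchy problem
\begin{equation}\label{pde}
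\partial_t\rho+\gamma\,\partial_x\big(\lambda(x)h(\rho)\big)=0,
\qquad \rho|_{t=0}=\rho_0\ge0,
\end{equation}
in which $\gamma$ is a constant, $h$ is increasing, and $\lambda$ may be
discontinuous. Kruzhkov's theory \cite{Kr} compares a solution with constants,
and these no longer solve the equation. Baiti--Jenssen \cite{BJ} and
Audusse--Perthame \cite{AP} compare it with steady states instead.
The main theorem of Chen--Even--Klingenberg \cite[Theorem 4.1]{CEK} says that
this notion of entropy solution is the one selected, under Euler scaling, by an
attractive zero range process (ZRP) with speed $\lambda$.

The proof in \cite{CEK} follows Rezakhanlou \cite{Re} and
Covert--Rezakhanlou \cite{CR}; see also \cite[Chapter 8]{KL}. It estimates a
martingale, imports one-block estimates and tightness in Skorokhod space from
those works, and compares the resulting measure-valued solution with an entropy
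solution supplied by \cite{BJ,AP}. For spatially homogeneous systems with open
boundaries, Bahadoran \cite{Ba} simplified Rezakhanlou's scheme by using a
deterministic Young measure and keeping the initial datum inside the entropy
inequality. His argument rests on the classification of translation invariant
stationary measures and on a quoted uniqueness theorem. The constructive method
of \cite{BGRS}, recently applied in \cite{SSS}, goes instead through Riemann
problems, a Glimm scheme and macroscopic stability.

We keep Rezakhanlou's coupling with a stationary process and both of
Bahadoran's simplifications. The rest of the proof consists of three short
arguments.
\begin{enumerate}
\item In any local limit, the process and its stationary companion are ordered.
One sees this by sweeping all particles of an interval to its right end.
\item Hence the spatial averages $r$ of $\eta$ and $\kappa$ of the jump rate
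$g(\eta)$ satisfy $(h(r)-\phi)(\kappa-\phi)\ge0$ for a dense set of $\phi\geq0$.
This forces $\kappa=h(r)$, and replaces the one-block estimate.
\item When the current $\lambda h(\rho)$ is the unknown, the entropy flux does
not depend on $x$. Two measure-valued solutions can then be compared directly,
with no regularity of $\lambda$ and no entropy solution given in advance.
\end{enumerate}
These ideas have precedents. The ordering property is due to Liggett \cite{Li}
and, for the ZRP, to Andjel \cite{An}, who used it to classify invariant
measures. The second argument is Minty's monotonicity trick \cite{Mi}. The third
combines the reduction of DiPerna \cite{Di}, in the form given by
Eymard--Gallou\"et--Herbin \cite{EGH}, with the entropies of \cite{BJ,AP} and
the change of unknown of Panov \cite{Pa}. Our contribution is to show that they
suffice, and we prove each in the form needed. Beyond basic measure theory and
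finite Markov chains, we use only Birkhoff's ergodic theorem.

In Section 2 we prove the reduction of measure-valued entropy solutions. In
Section 3 we construct such a solution from the ZRP and deduce the hydrodynamic
limit, together with the well-posedness of \eqref{pde}. The non-monotone fluxes
also studied in \cite{CEK} play no role in this limit and are not considered.

\section{Measure-valued entropy solutions and their reduction}

Write $\R_+=[0,\infty)$ and $\R^2_+=\R_+\times\R$. We assume:
\begin{itemize}
\item[(H1)] $\lambda$ and $\rho_0$ are measurable,
$0<\lambda_1\le\lambda\le\lambda_2<\infty$, and $\rho_0\ge0$ is bounded;
\item[(H2)] $h=R^{-1}$, where $R:\R_+\to\R_+$ is a $C^1$ bijection with $R'>0$.
\end{itemize}
For $\alpha\ge0$, the steady state $m_\alpha(x):=R(\alpha/\lambda(x))$
satisfies $\lambda h(m_\alpha)=\alpha$.

\subsection{Entropy solutions and measure-valued entropy solutions}

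\begin{definition}\label{def}
A measurable family $\pi_{t,x}$ of probability measures, carried by a fixed
bounded interval of $\R_+$, is a measure-valued entropy solution of \eqref{pde}
if, for all $\alpha\ge0$ and $0\le J\in C_c^\infty(\R^2_+)$,
\begin{equation}\label{mv}
\begin{split}
&\iint\big\langle\pi_{t,x};\,|k-m_\alpha(x)|\,\partial_tJ
+\gamma|\lambda(x)h(k)-\alpha|\,\partial_xJ\big\rangle\,dxdt\\
&\qquad+\int|\rho_0-m_\alpha|\,J(0,x)\,dx\ge0 .
\end{split}
\end{equation}
A bounded function $\rho\ge0$ is an entropy solution if \eqref{mv} holds for
$\pi_{t,x}=\delta_{\rho(t,x)}$.
\end{definition}

Since $\operatorname{sgn}(k-m_\alpha)(\lambda h(k)-\alpha)=|\lambda h(k)-\alpha|$,
this is the notion of entropy solution in \cite[Definition 2.1]{CEK}. The
coefficients in \eqref{mv} are bounded, so the inequality extends to
$0\le J\in W^{1,1}(\R^2_+)$.

Taking $\alpha=0$ and $\alpha$ large shows that an entropy solution is a weak
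solution. We always choose its version that is weakly-$*$ continuous in time.
Then $t\mapsto\int J(x)\rho(t,x)\,dx$ is Lipschitz for each $J\in C^1_c(\R)$.

\subsection{Reduction to a Dirac mass}

\begin{theorem}\label{red}
Let $\pi$ and $\pi'$ be measure-valued entropy solutions with the same datum
$\rho_0$. Then $\pi_{t,x}=\pi'_{t,x}=\delta_{\rho(t,x)}$ a.e.\ for some function
$\rho$. In particular, if a measure-valued entropy solution exists, then
\eqref{pde} has exactly one entropy solution.
\end{theorem}

\begin{proof}
Let $q(t,x)$ be the quantile function of $\lambda(x)h(k)$ under $\pi_{t,x}$,
viewed as a random variable on $(0,1)$. Define $q'(t,x)$ from $\pi'$ in the same
way, on an independent copy of $(0,1)$. These fields are jointly measurable.
Together with $q_0:=\lambda h(\rho_0)$, they take values in some interval $[0,A]$.
Put $d_x(\alpha,\beta):=|m_\alpha(x)-m_\beta(x)|$. By (H1)--(H2), there is $c>0$
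such that, for $\alpha,\beta\in[0,A]$,
\begin{equation}\label{d}
\begin{gathered}
c^{-1}|\alpha-\beta|\le d_x(\alpha,\beta)\le c|\alpha-\beta|,\\
|d_x(\alpha,\beta)-d_y(\alpha,\beta)|\le c|\lambda(x)-\lambda(y)| .
\end{gathered}
\end{equation}
Inequality \eqref{mv} now reads
\begin{equation}\label{mvq}
\E\iint\big(d_x(q,\alpha)\,\partial_tJ+\gamma|q-\alpha|\,\partial_xJ\big)\,dxdt
+\int d_x(q_0,\alpha)J(0,x)\,dx\ge0,
\end{equation}
and likewise for $q'$. Let $H_\omega=\omega^{-1}H(\cdot/\omega)$, where $H$ is a
smooth probability density supported in $[-1,1]$.

\smallskip
{\it Step 1: The initial datum.} In \eqref{mvq} take $\alpha=q_0(y)$ and
$J=(1-t/\tau)_+H_\omega(x-y)$. With the triangle inequality for $d_x$, this gives
\begin{align*}
&\frac1\tau\,\E\int_0^\tau\!\!\int d_x\big(q(t,x),q_0(x)\big)H_\omega(x-y)\,dxdt\\
&\qquad\le 2c\int|q_0(x)-q_0(y)|H_\omega(x-y)\,dx+\frac{C\tau}{\omega}.
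\end{align*}
Choose $\omega=\sqrt\tau\le1$ and integrate against $e^{-|y|}dy$. Since
$\int H_\omega(x-y)e^{-|y|}dy\ge e^{-1-|x|}$, and translations are continuous in
$L^1_{loc}$, we obtain
$\tau^{-1}\E\int_0^\tau\!\int d_x(q,q_0)e^{-|x|}dxdt\to0$ as $\tau\to0$.
The same holds for $q'$. Hence
\begin{equation}\label{trace}
\lim_{\tau\to0}\frac1\tau\,\E\int_0^\tau\!\!\int d_x(q,q')\,e^{-|x|}\,dxdt=0 .
\end{equation}

{\it Step 2: Doubling of variables.} Let $0\le J\in C_c^\infty((0,\infty)\times\R)$
and $\Phi=J(t,x)H_\tau(t-s)H_\omega(x-y)$, with $\tau$ so small that $\Phi$
vanishes at $s=0$. In this step $q=q(t,x)$ and $q'=q'(s,y)$. Test the inequality
for $q$ with $\Phi$ and $\alpha=q'$, and the inequality for $q'$ with $\Phi$ and
$\alpha=q$. Integrate over the remaining variables and add:
\begin{align*}
0\le{}&\E\int\big(d_x(q,q')\,\partial_tJ+\gamma|q-q'|\,\partial_xJ\big)
H_\tau(t-s)H_\omega(x-y)\,dxdtdyds\\
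&+\E\int\big(d_x(q,q')-d_y(q,q')\big)\,J\,H_\tau'(t-s)H_\omega(x-y)\,dxdtdyds .
\end{align*}
By \eqref{d} and the continuity of translations, applied to $\lambda$, the second
term vanishes as $\omega\to0$ with $\tau$ fixed. Let $\tau\to0$ afterwards. The
continuity of translations, applied to $q'$, yields
\begin{equation}\label{kato}
\E\iint\big(d_x(q,q')\,\partial_tJ+\gamma|q-q'|\,\partial_xJ\big)\,dxdt\ge0,
\end{equation}
where both fields are now evaluated at $(t,x)$.

\smallskip
{\it Step 3: Conclusion.} By approximation, \eqref{kato} holds for
$J=\min(t/\tau,1)\,e^{-at-|x|}$, where $a=1+c|\gamma|$. Since $|\partial_xJ|=J$
and $|q-q'|\le c\,d_x(q,q')$, we get
$$
\E\iint d_x(q,q')\,J\,dxdt\le
\frac1\tau\,\E\int_0^\tau\!\!\int d_x(q,q')\,e^{-|x|}\,dxdt .
$$
Let $\tau\to0$. By \eqref{trace}, $q(t,x)=q'(t,x)$ almost surely for a.e.\ $(t,x)$.
Two independent random variables that coincide are constant, which proves the
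first assertion. For the second, take $\pi'=\pi$ to get existence, and take two
families of Dirac masses to get uniqueness.
\end{proof}

\section{Hydrodynamic limit of the zero range process}

In \S3.1 we describe the process and state the main theorem. In \S3.2 we derive
an entropy inequality for expectations. We study local limits in \S3.3, obtain a
measure-valued entropy solution in \S3.4, and conclude in \S3.5.

\subsection{The particle system and the main theorem}

Let $\N=\{0,1,2,\dots\}$. The jump rate $g:\N\to\R_+$ and the jump law $p$ satisfy:
\begin{itemize}
\item[(A1)] $g$ is nondecreasing, $g(0)=0<g(1)$, and $g(k)\to\infty$ as $k\to\infty$;
\item[(A2)] $p$ is a finitely supported probability on $\Z$ with $p(0)=0$ and
$p(1)>0$. Its mean is $\gamma$.
\end{itemize}
Given speeds $\lambda^N_u>0$, the ZRP $\eta_t$ on $\N^\Z$ has generator $NL_N$, where
$$
L_Nf(\eta)=\sum_{u,z}\lambda^N_u\,g(\eta(u))\,p(z)\,
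\big(f(\eta-e_u+e_{u+z})-f(\eta)\big)
$$
and $e_u$ is the configuration with a single particle at $u$.

We use the usual construction of the process, as in \cite{AAJ}. To each pair
$(u,z)$ attach an independent Poisson process on $\R_+\times\R_+$ with intensity
$N\lambda_u^Np(z)\,dt\,dy$. At an atom $(t,y)$, a particle moves from $u$ to $u+z$
if $y<g(\eta_{t-}(u))$. For finitely many particles this defines a Markov chain
with bounded rates. Driving several configurations by the same atoms is the
\emph{basic coupling}; it preserves their order because $g$ is nondecreasing.
For general $\eta_0$, the configuration $\eta_t$ is the increasing limit, as
$K\to\infty$, of those obtained from $\eta_0\mathbf 1_{[-K,K]}$. Its finiteness
is checked in \S3.5.

For $\phi\ge0$, define a probability measure on $\N$ by
$$
\nu_\phi(k)=\frac1{Z(\phi)}\,\frac{\phi^k}{g(1)\cdots g(k)} .
$$
The normalization $Z$ is an entire function, by (A1). We have
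$\langle\nu_\phi;g\rangle=\phi$, and we set $R(\phi):=\langle\nu_\phi;k\rangle$.
Then $\phi R'(\phi)$ is the variance of $\nu_\phi$, $R(0)=0$, $R'(0)=1/g(1)$ and
$R(\infty)=\infty$. Thus $h:=R^{-1}$ satisfies (H2). The measures $\nu_\phi$ have
monotone likelihood ratios, so they increase stochastically with $\phi$.

Let $\lambda$ and $\rho_0$ satisfy (H1), and let $[\,\cdot\,]$ denote the integer
part. We assume, as $N\to\infty$:
\begin{itemize}
\item[(A3)] $\lambda_1\le\lambda^N_u\le\lambda_2$, and
$\lambda^N_{[Nx]}\to\lambda(x)$ in $L^1_{loc}$;
\item[(A4)] $\eta_0$ has law $\bigotimes_u\nu_{h(\rho_{u,N})}$, where
$\rho_{[Nx],N}\to\rho_0(x)$ in $L^1_{loc}$ and
$\int(\rho_{[Nx],N}-B)_+\,dx\to0$ for some constant $B$.
\end{itemize}

\begin{theorem}[Hydrodynamic limit]\label{main}
Under {\rm(A1)--(A4)}, problem \eqref{pde} has a unique entropy solution $\rho$.
For every $t\ge0$ and $J\in C^1_c(\R)$,
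\begin{equation}\label{hyd}
\lim_{N\to\infty}\E\Big|\frac1N\sum_uJ\big(\tfrac uN\big)\eta_t(u)
-\int J(x)\rho(t,x)\,dx\Big|=0 .
\end{equation}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 4.1]{CEK}. There $\gamma=1$, $\lambda$ is continuous
off a closed null set, and $\lambda^N_u=\lambda_\eps(u/N)$, where $\lambda_\eps$
is the mollification at scale $\eps=N^{-\sigma}$. Then
$\lambda^N_{[Nx]}\to\lambda(x)$ at every continuity point, which gives (A3).
The hypothesis $\int|\rho_{[Nx],N}-\rho_0|\,dx\to0$ made there gives (A4) with
$B=\|\rho_0\|_\infty$. The further hypothesis $g(k)=o(k^2)$ is not needed.
The formula printed in \cite{CEK} for the initial measure divides
$h(\rho_{u,N})$ by $\lambda_\eps(u/N)$. We read this as a misprint, since that
measure is required to have profile $\rho_0$.
\end{remark}

Until the last step of \S3.5, we work in the following finite setting:
\begin{itemize}
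\item[(C)] the lattice is the circle $\{-M_N,\dots,M_N\}$, with addition modulo
$2M_N+1$ and $M_N/N\to\infty$; moreover, $\rho_{u,N}\le B$ for all $u,N$.
\end{itemize}
Given the number of particles, the process is then a finite Markov chain.

\subsection{The entropy inequality for the coupled process}

Fix $\alpha\ge0$. The measure $\nu=\bigotimes_u\nu_{\alpha/\lambda^N_u}$ satisfies
$\int\lambda^N_ug(\xi(u))f(\xi)\,d\nu=\alpha\int f(\xi+e_u)\,d\nu$. It is therefore
invariant: for bounded $f$,
$$
\int L_Nf\,d\nu=\alpha\sum_{u,z}p(z)\int\big(f(\xi+e_{u+z})-f(\xi+e_u)\big)\,d\nu=0 .
$$
Let $\xi_0$ have law $\nu$ and be coupled with $\eta_0$ monotonically at each site.
Let $(\eta_t,\xi_t)$ evolve by the basic coupling.

For $\alpha=\bar\alpha:=\lambda_2h(B)$ we have $\eta_0\le\xi_0$, and hence
$\eta_t\le\xi_t$ for all $t$. Thus $\eta_t(u)$ is stochastically dominated by
$\nu_{\bar\alpha/\lambda_1}$. For any $\alpha$, $\xi_t(u)$ is dominated by
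$\nu_{\alpha/\lambda_1}$. So, as $N,t,u$ vary with $\alpha$ fixed,
\begin{equation}\label{ui}
\eta_t(u),\ \xi_t(u),\ g(\eta_t(u)),\ g(\xi_t(u))
\quad\text{are uniformly integrable.}
\end{equation}

The pair has generator $N\bar L_N$, with $\bar L_N=\sum_v\lambda_v^N\cL_v$. Here
$\cL_v$ describes the jumps out of $v$ at unit speed. Put
$$
D(v):=|\eta(v)-\xi(v)|,\qquad j(v):=|g(\eta(v))-g(\xi(v))| .
$$
Under $\cL_v$, both components jump from $v$ to $u$ at rate
$p(u-v)\min\{g(\eta(v)),g(\xi(v))\}$, and $D$ does not change. The component with
more particles at $v$ jumps alone at rate $p(u-v)j(v)$, and this lowers $D(v)$ by
one. The lone jump raises $D(u)$ by one, unless $\eta-\xi$ has strictly opposite
signs at $u$ and $v$. In that case it lowers $D(u)$ by one, and we call it an
\emph{annihilation}. If $G_{u,v}$ is the indicator of these opposite signs, then
\begin{equation}\label{LD}
\bar L_ND(u)=\sum_vp(u-v)\,\lambda_v^N\,j(v)\,(1-2G_{u,v})-\lambda^N_u\,j(u).
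\end{equation}
Let $F$ be bounded, or equal to $D(u)$. Conditioning on the numbers of particles
and using \eqref{ui}, we have the forward equation
\begin{equation}\label{fw}
\frac d{dt}\,\E F(\eta_t,\xi_t)=N\,\E\,\bar L_NF(\eta_t,\xi_t)
\end{equation}
in integrated form.

\begin{proposition}\label{micro}
For $0\le J\in C_c^\infty(\R^2_+)$, as $N\to\infty$,
\begin{align*}
&\iint\E\big[D_t([Nx])\,\partial_tJ+\gamma\lambda(x)\,j_t([Nx])\,\partial_xJ\big]\,dxdt\\
&\qquad+\int|\rho_0-m_\alpha|\,J(0,x)\,dx\ge -o(1).
\end{align*}
\end{proposition}

\begin{proof}
Apply \eqref{fw} to $D(u)$ and drop the nonpositive terms containing $G_{u,v}$ in
\eqref{LD}. Multiply by $J(t,u/N)/N$, sum over $u$, and integrate in $t$:
\begin{align*}
&\int\frac1N\sum_u\Big(\E D_t(u)\,\partial_tJ(t,\tfrac uN)
+\lambda^N_u\,\E j_t(u)\,N\sum_zp(z)\big(J(t,\tfrac{u+z}N)-J(t,\tfrac uN)\big)\Big)dt\\
&\qquad+\frac1N\sum_u\E D_0(u)\,J(0,\tfrac uN)\ge0 .
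\end{align*}
The factor $N\sum_z$ equals $\gamma\,\partial_xJ(t,u/N)+O(1/N)$. Since the initial
coupling is monotone, $\E D_0(u)=|\rho_{u,N}-R(\alpha/\lambda_u^N)|$. The claim
follows from \eqref{ui}, (A3) and (A4).
\end{proof}

\subsection{Local limits and their ordering}

Let $\bar\mu^N_{t,x}$ be the law on $\N^\Z\times\N^\Z$ of the pair
$(\eta_t,\xi_t)([Nx]+\cdot\,)$, extended periodically. A \emph{pattern} is an event
prescribing the values of $\eta$ and $\xi$ on a finite interval. There are
countably many patterns. Hence any sequence of $N$'s has a subsequence along which
all their probabilities converge weakly-$*$ in $L^\infty(\R^2_+)$.

By \eqref{ui}, large occupation numbers can be truncated uniformly in $N,t,x$.
So the limits are, for a.e.\ $(t,x)$, the marginals of a probability measure
$\bar\mu_{t,x}$, and
\begin{equation}\label{weak}
\langle\bar\mu^N_{t,x};F\rangle\stackrel{*}{\rightharpoonup}
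\langle\bar\mu_{t,x};F\rangle\qquad\text{in }L^\infty(\R^2_+)
\end{equation}
for every $F$ that depends on finitely many sites $v$ and satisfies
$|F|\le C\sum_v\big(1+\eta(v)+\xi(v)+g(\eta(v))+g(\xi(v))\big)$, the sum being
over those sites. We call $\bar\mu_{t,x}$ a \emph{local limit}.
Put $\cL=\sum_{v\in\Z}\cL_v$.

\begin{lemma}\label{loc}
For a.e.\ $(t,x)$:
\begin{enumerate}
\item[(i)] $\bar\mu_{t,x}$ is translation invariant;
\item[(ii)] under $\bar\mu_{t,x}$, the $\xi(v)$ are independent with law
$\nu_{\alpha/\lambda(x)}$;
\item[(iii)] $\langle\bar\mu_{t,x};\cL F\rangle=0$ if $F=D(0)$ or if $F$ is the
indicator of a pattern.
\end{enumerate}
\end{lemma}

\begin{proof}
A shift by one site turns $\bar\mu^N_{t,x}$ into $\bar\mu^N_{t,x+1/N}$, which
gives (i). By (A3), $\lambda^N_{[Nx]+v}\to\lambda(x)$ in $L^1_{loc}$ for each
fixed $v$. As $\xi_t$ has law $\nu$, this gives (ii). Finally, \eqref{fw} says that
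$$
\frac1N\,\partial_t\langle\bar\mu^N_{t,x};F\rangle
=\sum_v\lambda^N_{[Nx]+v}\,\langle\bar\mu^N_{t,x};\cL_vF\rangle ,
$$
where the sum is over a fixed finite set. In the sense of distributions, the left
side tends to $0$. By \eqref{weak}, the right side tends to
$\lambda(x)\langle\bar\mu_{t,x};\cL F\rangle$.
\end{proof}

\begin{lemma}\label{ord}
For a.e.\ $(t,x)$, $\bar\mu_{t,x}$-almost surely, $\eta\le\xi$ or $\eta\ge\xi$.
\end{lemma}

\begin{proof}
Fix $(t,x)$ as in Lemma \ref{loc}, and consider patterns on $\Lambda=[-n,n]$.
Call a pattern \emph{charged} if it has positive probability. A \emph{move} is a
transition of $\cL$ of positive rate between two sites of $\Lambda$.

First, no move from a charged pattern is an annihilation. Indeed, take $F=D(0)$ in
(iii) and use \eqref{LD} with unit speeds. By (i), the terms without $G$ cancel,
so $\sum_vp(-v)\langle\bar\mu_{t,x};j(v)G_{0,v}\rangle=0$. By (i) again,
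$p(u-v)j(v)G_{u,v}=0$ almost surely for all $u,v$.

Second, if a move leads from a charged pattern $P$ to $P'$, then $P'$ is charged.
Otherwise $\cL\mathbf 1_{P'}$, which is nonnegative off $P'$ and positive on $P$,
would have positive mean, contrary to (iii).

Now start from any charged pattern. While some site $v<n$ of $\Lambda$ is occupied
in $\eta$ or $\xi$, there is a move from $v$ to $v+1$, because $p(1)g(1)>0$. After
finitely many such moves, all particles of $\Lambda$ sit at $n$, and then
$$
\sum_{v\in\Lambda}|\eta(v)-\xi(v)|=\Big|\sum_{v\in\Lambda}(\eta(v)-\xi(v))\Big| .
$$
Every pattern on the way was charged, so no annihilation occurred and neither side
has changed. The equality thus holds for the starting pattern, which means that
$\eta$ and $\xi$ are ordered on $\Lambda$. Let $n\to\infty$.
\end{proof}

\subsection{Construction of a measure-valued entropy solution}

The first marginal $\mu^N_{t,x}$ of $\bar\mu^N_{t,x}$ does not depend on $\alpha$.
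Fix a subsequence along which it converges, in the sense of \eqref{weak}, to
$\mu_{t,x}$. For each $\alpha\ge0$, a further subsequence gives a local limit
$\bar\mu_{t,x}$ with first marginal $\mu_{t,x}$.

By Birkhoff's theorem, averages of translates of an integrable function under a
translation invariant probability converge almost surely and in $L^1$. Under
$\mu_{t,x}$ we may therefore define
$$
r:=\lim_{l\to\infty}\eta^l,\quad\text{where }\ \eta^l:=\frac1l\sum_{v=1}^l\eta(v),
\qquad\quad
\kappa:=\lim_{l\to\infty}\frac1l\sum_{v=1}^lg(\eta(v)).
$$
Let $\pi_{t,x}$ be the law of $r$ under $\mu_{t,x}$.

\begin{proposition}\label{exist}
The family $\pi_{t,x}$ is a measure-valued entropy solution of \eqref{pde}.
\end{proposition}

\begin{proof}
{\it Step 1: Averaging.} Fix $\alpha\geq0$ and put $\phi=\alpha/\lambda(x)$. By
Lemma \ref{loc}(ii), the averages of $\xi$ and $g(\xi)$ converge to $R(\phi)$ and
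$\phi$. By Lemma \ref{ord} and the monotonicity of $g$, the differences
$\eta(v)-\xi(v)$ and $g(\eta(v))-g(\xi(v))$, $v\in\Z$, are all nonnegative or all
nonpositive. Absolute values thus commute with averaging over $v$. Using
translation invariance, we obtain for a.e.\ $(t,x)$
\begin{gather}
\langle\bar\mu_{t,x};D(0)\rangle=\langle\mu_{t,x};|r-R(\phi)|\rangle,\qquad
\langle\bar\mu_{t,x};j(0)\rangle=\langle\mu_{t,x};|\kappa-\phi|\rangle,\label{avg}\\
(r-R(\phi))(\kappa-\phi)\ge0\qquad\mu_{t,x}\text{-almost surely.}\label{minty}
\end{gather}

{\it Step 2: The flux.} Inequality \eqref{minty} involves only $\mu_{t,x}$. For
a.e.\ $(t,x)$ it therefore holds almost surely for all rational $\alpha\ge0$ at
once, that is, for a dense set of $\phi\ge0$. Any $\phi$ strictly between $h(r)$
and $\kappa$ would violate it. Hence $\kappa=h(r)$ almost surely.

\smallskip
{\it Step 3: The entropy inequality.} For $\alpha=\bar\alpha$, the order
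$\eta\le\xi$ passes to the local limit. Hence $\pi_{t,x}$ is carried by
$[0,R(\bar\alpha/\lambda_1)]$. For any $\alpha\ge0$, \eqref{avg} and Step 2 give
\begin{align*}
\langle\bar\mu_{t,x};D(0)\rangle&=\langle\pi_{t,x};|k-m_\alpha(x)|\rangle,\\
\lambda(x)\langle\bar\mu_{t,x};j(0)\rangle&=\langle\pi_{t,x};|\lambda(x)h(k)-\alpha|\rangle .
\end{align*}
Passing to the limit in Proposition \ref{micro} by \eqref{weak}, we get \eqref{mv}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

By Proposition \ref{exist} and Theorem \ref{red}, there is a unique entropy
solution $\rho$. Moreover, whichever subsequence was fixed in \S3.4, we have
$r=\rho(t,x)$ $\mu_{t,x}$-almost surely for a.e.\ $(t,x)$. Let
$X_N(t)=N^{-1}\sum_uJ(u/N)\eta_t(u)$, and let $\mathcal E_N(t)$ be the expectation
in \eqref{hyd}.

\smallskip
{\it Step 1: Convergence in time average.} By \eqref{ui}, replacing $X_N(t)$ by
$\int J(x)\,l^{-1}\sum_{v=1}^l\eta_t([Nx]+v)\,dx$ costs $O(l/N)$ in mean. So, along
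the subsequence,
\begin{align*}
\limsup_N\int_0^T\mathcal E_N(t)\,dt
&\le\lim_N\int_0^T\!\!\int|J(x)|\,\langle\mu^N_{t,x};|\eta^l-\rho(t,x)|\rangle\,dxdt\\
&=\int_0^T\!\!\int|J(x)|\,\langle\mu_{t,x};|\eta^l-r|\rangle\,dxdt .
\end{align*}
The equality follows from \eqref{weak} for the functions $|\eta^l-b|$, $b$ constant,
after approximating $\rho$ uniformly by simple functions. The last integral
vanishes as $l\to\infty$, by Birkhoff's theorem and bounded convergence. Every
sequence of $N$'s has such a subsequence, so $\int_0^T\mathcal E_N\,dt\to0$ for
every $T$.

\smallskip
{\it Step 2: Convergence at each time.} A jump changes $X_N$ by $O(N^{-2})$, and
only if it starts from one of $O(N)$ sites. By \eqref{ui}, each site emits
particles at mean rate $O(N)$. Hence $\E|X_N(t)-X_N(t')|\le C|t-t'|$. Since
$t\mapsto\int J\rho(t,x)\,dx$ is also Lipschitz, the functions $\mathcal E_N$ are
Lipschitz uniformly in $N$. By Step 1 they tend to $0$ at every $t$. This proves
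the theorem under (C).

\smallskip
{\it Step 3: Removal of {\rm(C)}.} Now let $\eta_t$ be the process on $\Z$, and fix
$t$. For $K\le M$, let $\eta^{K,M}$ be the process on the circle $\{-M,\dots,M\}$
started from $\eta_0\mathbf 1_{[-K,K]}$ and driven by the same atoms. Let
$\mathcal E_N^{K,M}$ be its error in \eqref{hyd}.

In the monotone coupling, lowering each $\rho_{u,N}$ to $\min(\rho_{u,N},B)$ deletes
on average at most $b_N:=N\int(\rho_{[Nx],N}-B)_+\,dx=o(N)$ particles. The dynamics
preserves order and mass, so this changes the error by at most $\|J\|_\infty b_N/N$.
The case (C) therefore gives
\begin{equation}\label{circle}
\mathcal E_N^{K_N,M_N}\to0\qquad\text{whenever }N^2\le K_N\le M_N .
\end{equation}
The same comparison gives $\E\eta_t^{K,M}(u)\le R(\bar\alpha/\lambda_1)+b_N$,
uniformly in $K$ and $M$.

Fix a large $N$. Finitely many particles visit finitely many sites before time $t$,
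so $\eta_t(u)=\lim_K\lim_M\eta_t^{K,M}(u)$ almost surely. By Fatou's lemma,
$\eta_t(u)$ has finite mean and
$\mathcal E_N(t)\le\liminf_K\liminf_M\mathcal E_N^{K,M}$. We can thus choose
$N^2\le K_N\le M_N$ with $\mathcal E_N(t)\le\mathcal E_N^{K_N,M_N}+1/N$.
Now \eqref{hyd} follows from \eqref{circle}. \qed

\end{document}
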